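\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}

\title{Unbounded energy growth and its maximal rate\\ for a chaotic oscillator coupled to a wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small A billiard-like oscillator coupled to a scalar field of mass $m\ge0$ in three dimensions is irradiated by a monochromatic wave. We prove that for every non-zero coupling constant there are solutions whose energy tends to infinity, linearly in time. This proves a conjecture of Turaev, Warner and Zelik. Above an explicit threshold for the coupling, the growth rate equals the full power of the incoming spherical wave, and no solution does better. For Sinai billiards on the torus we find the maximal rate for every value of the coupling.}

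\section{Setting the problem and results}

We study an oscillator with two degrees of freedom that interacts with a scalar field $u(\bx,t)$, $\bx\in\R^3$, of mass $m\ge0$. The equations of motion are
\begin{equation}\label{system}
u_{tt}-\Delta u+m^2u=-\epsilon k(q)\xi(\bx),\qquad
\ddot q+\nabla V(q)=-\epsilon\nabla k(q)\,U(t),\qquad U(t)=\int\xi u\,d^3\bx ,
\end{equation}
where $\xi$ is the indicator function of the unit ball. The position $q$ belongs to a domain $D$, which is a bounded domain in the plane or a domain in a flat two-torus. The potential $V$ is smooth in $D$ and tends to $+\infty$ at $\partial D$, and $k$ is smooth on $\overline D$. The energy of the oscillator is
$$E(t)=\tfrac12|\dot q(t)|^2+V(q(t)).$$
We fix an incident wave $u_0$, that is, a solution of the free field equation, and put $f(t)=\int\xi u_0\,d^3\bx$. Unless stated otherwise, a \emph{solution} is a solution of (\ref{system}) for $t\ge0$ whose field has the same Cauchy data as $u_0$ at $t=0$. The initial state of the oscillator is arbitrary.

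Turaev, Warner and Zelik \cite{TWZ} considered this system with $m=0$, a monochromatic wave $u_0$ and a chaotic billiard-like oscillator. They proved that $E$ can grow from a large value $h_0$ to any given value $h_1$, provided $\epsilon<\epsilon_0(h_1)$. Their proof reduces the system to ordinary differential equations on a compact part of the phase space, so it gives only a finite gain for each fixed $\epsilon$. They conjectured that solutions with $E(t)\to\infty$ exist. They also pointed out that their method does not cover $m>0$ and needs a wave with finitely many frequencies.

Without the reaction of the field, unbounded growth is well understood. It is obtained by switching between two periodic orbits in step with the force. This mechanism goes back to Mather; see \cite{BT,DLS}, and Gelfreich and Turaev \cite{GT} for billiard-like potentials. A finite gain of energy in the presence of small friction is obtained, for a different model, in \cite{AGS}. We know of no earlier proof of unbounded growth for (\ref{system}). Here we prove the conjecture for every $m\ge0$ and with no smallness assumption on $\epsilon$, and we determine how fast the energy can grow.

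Our assumptions on the oscillator are those used in \cite{TWZ}. The boundary of $D$ consists of finitely many smooth arcs, which may meet at corners. We call $V$ \emph{billiard-like} if near each open arc
\begin{equation}\label{wall}
V(q)=W(Q(q)),\qquad W'<0,\qquad wY'(w)\to0,\quad w^2Y''(w)\to0\quad(w\to+\infty).
\end{equation}
Here $Q$ is a smooth function that vanishes on the arc, is positive in $D$ and has $\nabla Q\ne0$, and $Y$ is the inverse of the smooth function $W$. Examples are $W=Q^{-\alpha}$, $e^{1/Q}$ and $-\log Q$. The two limits are the steepness condition of \cite{TRK,RRT} for the family $V/h$, $h\to\infty$, on which \cite{TWZ} also relies.

An orbit of the billiard in $D$ is \emph{non-singular} if it avoids corners and tangencies. Two non-singular hyperbolic periodic orbits are \emph{connected} if there is a non-singular transverse heteroclinic orbit from each to the other. We write $v_c$ for the time average of $k$ over a periodic orbit $L_c$. The oscillator is assumed to be chaotic in the following sense:
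\begin{equation}\label{chaos}
\text{the billiard in $D$ has connected periodic orbits $L_a$, $L_b$ with $v_a>v_b$.}
\end{equation}

A \emph{monochromatic wave} is a real free wave $u_0=\mathrm{Re}\,(\psi(\bx)e^{-i\omega t})$ with $\omega>m$. Plane waves and the standing waves of \cite{TWZ} are examples. After a shift of time, $u_0(0,t)=K\sin\omega t$. Put
\begin{equation}\label{resist}
\hat\xi(r)=4\pi\,\frac{\sin r-r\cos r}{r^3},\qquad r_\nu=\sqrt{\nu^2-m^2},\qquad
R(\nu)=\frac{|\nu|\,r_\nu\,\hat\xi(r_\nu)^2}{4\pi}\quad(|\nu|>m),
\end{equation}
and $R(\nu)=0$ for $|\nu|\le m$. The mean value formula for the Helmholtz equation gives
$$f(t)=A\sin\omega t,\qquad A=K\hat\xi(r_\omega).$$
As in \cite{TWZ}, we assume $A\ne0$. Then $R(\omega)>0$.

The growth rate is described by a concave maximisation problem. For a $2\pi/\omega$-periodic function $g$, let $\langle g\rangle$ be its mean and $g_n=\langle ge^{-in\omega t}\rangle$. Define
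\begin{equation}\label{rho}
\rho(\mu)=\max_{|g|\le\mu/2}\Big\{\langle g\dot f\rangle-\sum_{n\in\mathbb Z}R(n\omega)|g_n|^2\Big\},\qquad\mu\ge0 .
\end{equation}
The first term is the work of the wave and the second is the radiated power. We show in Lemma \ref{rate} that $\rho$ is concave, that $\rho(\mu)>0$ for $\mu>0$, and that $\rho(\mu)=|A|\omega\mu/\pi+O(\mu^2)$ as $\mu\to0$. Moreover $\rho(\mu)=\rho_\infty$ for all $\mu\ge\mu_*$, where
\begin{equation}\label{rhoinf}
\mu_*=\frac{|A|\omega}{R(\omega)},\qquad \rho_\infty=\frac{A^2\omega^2}{8R(\omega)}=\frac{\pi K^2\omega}{2r_\omega}.
\end{equation}

\begin{theorem}\label{main}
Let $V$ be billiard-like, let (\ref{chaos}) hold, let $m\ge0$, and let $u_0$ be a monochromatic wave with $A\ne0$. Put $\rho_\epsilon=\rho(|\epsilon|(v_a-v_b))$.
\begin{enumerate}
\item[(i)] For every $\epsilon_1>0$ there is $h_0$ such that for all $0<|\epsilon|\le\epsilon_1$ and all $h\ge h_0$ there is a solution with
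$$E(0)=h,\qquad \lim_{t\to+\infty}\frac{E(t)}t=\rho_\epsilon>0 .$$
\item[(ii)] Every solution satisfies $\limsup_{t\to+\infty} E(t)/t\le\rho(|\epsilon|\osc k)\le\rho_\infty$, where $\osc k=\max k-\min k$.
\item[(iii)] If $|\epsilon|(v_a-v_b)\ge\mu_*$, then $\rho_\epsilon=\rho_\infty$, so the rate in (i) is the largest possible. If the inequality is strict, the solution in (i) can be chosen so that $E(t)=\rho_\infty t+O(\log t)$.
\end{enumerate}
\end{theorem}

The number $\rho_\infty$ has a simple meaning. The spherical mean of $u_0$ is $K\sin(\omega t)\sin(r_\omega|\bx|)/(r_\omega|\bx|)$. This is the sum of an incoming and an outgoing spherical wave, and each carries the power $\rho_\infty$. Thus in case (iii) the oscillator absorbs all the power that can reach it. For a plane wave the absorption cross-section is then $\pi/r_\omega^2$, the classical upper bound for the $s$-wave \cite[\S142]{LL}.

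Below the threshold, the bounds in (i) and (ii) differ at most by the factor $\osc k/(v_a-v_b)$, by concavity. They coincide if $k$ is maximal on $L_a$ and minimal on $L_b$. For a general table we do not close this gap, since (\ref{chaos}) says nothing about the other orbits, or about $V$ near the corners. We do close it for \emph{Sinai tables with finite horizon}. Such a table is a torus from which finitely many disjoint closed convex scatterers with smooth boundaries of positive curvature are removed, so that no trajectory has only tangential collisions. Let $v_+$ and $v_-$ be the limits, as $t\to\infty$, of the largest and the smallest average of $k$ over billiard trajectories of length $t$. They exist by subadditivity.

\begin{theorem}\label{sinai}
Let $D$ be a Sinai table with finite horizon, let $V$ be billiard-like, let $m\ge0$, and let $u_0$ be a monochromatic wave with $A\ne0$. For every $\epsilon\neq0$, every solution satisfies
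$$\limsup_{t\to+\infty}\frac{E(t)}t\le\rho\big(|\epsilon|(v_+-v_-)\big),$$
and for some solution $E(t)/t$ converges to the right-hand side.
\end{theorem}

Every slower evolution of the energy also occurs, up to a bounded error and on the whole time axis.

\begin{theorem}\label{track}
Under the assumptions of Theorem \ref{main}, let $\epsilon\ne0$ and $0\le\rho'<\rho_\epsilon$. There are $h_0$ and $C$ such that for every function $\cE:\R\to[h_0,\infty)$ with Lipschitz constant at most $\rho'$, system (\ref{system}) has a solution for all $t\in\R$ with $\sup_{t}|E(t)-\cE(t)|\le C$. Its field is the sum of $u_0$ and the retarded field of the oscillator.
\end{theorem}

Finally, no assumption on the spectrum of the wave is needed for linear growth.

\begin{theorem}\label{general}
Let $V$ be billiard-like, let (\ref{chaos}) hold, and let $m\ge0$, $\epsilon\ne0$. Let $u_0$ be any free wave for which $f,\dot f,\ddot f$ are bounded. A solution with $\liminf_{t\to+\infty}E(t)/t>0$ exists if and only if
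$$\liminf_{t\to+\infty}\frac1t\int_0^t\dot f(s)^2\,ds>0 .$$
\end{theorem}

The proofs do not use a reduction to finite dimensions. In Section \ref{balance} we write the gain of energy as a concave functional of $k(q(t))$. In Section \ref{fronts} we follow one curve of initial conditions and show that its exponential expansion dominates the memory of the field. This allows us to give $k(q(t))$ any prescribed local average between $v_b$ and $v_a$. Theorems \ref{main}, \ref{track} and \ref{general} are deduced in Section \ref{drift}, and Theorem \ref{sinai} in Section \ref{sinaisec}.

\section{The energy balance}\label{balance}

From now on $0<|\epsilon|\le\epsilon_1$, and $f,\dot f,\ddot f$ are bounded. The letter $C$ denotes various constants. Unless we have fixed $\epsilon$ or a solution, they depend on neither.

Let $u_\xi$ be the free wave with Cauchy data $(0,\xi)$, and let $G(t)=\int\xi u_\xi\,d^3\bx$. Put $g(t)=\epsilon k(q(t))$. By Duhamel's formula,\footnote{In the arXiv version of \cite{TWZ} the retarded term has the opposite sign. The sign in (\ref{duhamel}) is the one given by the field equation. The existence part of Theorem \ref{general} uses only the bounds (\ref{decay}), so it proves the conjecture for either sign.}
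\begin{equation}\label{duhamel}
u=u_0-\int_0^tu_\xi(\cdot,t-s)g(s)\,ds,\qquad U(t)=f(t)-\int_0^tG(t-s)g(s)\,ds .
\end{equation}
The explicit fundamental solution of the Klein--Gordon equation gives
$$G(t)=\cP(t)-m\int_0^t\frac{J_1(m\sqrt{t^2-s^2})}{\sqrt{t^2-s^2}}\,s\,\cP(s)\,ds ,$$
where $J_1$ is the Bessel function, $\cP(s)=\frac\pi{12}s(4+s)(2-s)^2$ for $s\le2$, and $\cP(s)=0$ for $s\ge2$. Hence $G(0)=0$ and $G'$ is Lipschitz. The asymptotics of Bessel functions yield
\begin{equation}\label{decay}
|G(t)|+|G'(t)|+|G''(t)|\le C(1+t)^{-3/2},
\end{equation}
and in the same way $u_\xi=O(t^{-3/2})$, locally uniformly in $\bx$. In particular,
\begin{equation}\label{Ubound}
|U(t)|+|\dot U(t)|\le C ,
\end{equation}
however the oscillator moves.

Put $\cK(t)=G'(|t|)$. By Plancherel's formula in $\bx$,
$$\cK(t)=\frac1{2\pi^2}\int_0^\infty\hat\xi(r)^2\cos\big(t\sqrt{r^2+m^2}\big)\,r^2\,dr=\frac1\pi\int_\R R(\nu)e^{i\nu t}\,d\nu ,$$
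so the Fourier transform of $\cK$ is $2R$. For a bounded measurable function $g$, define
$$\cJ_{s,t}(g)=\int_s^tg\dot f\,d\tau-\cR_{s,t}(g),\qquad
\cR_{s,t}(g)=\frac12\int_s^t\!\!\int_s^t\cK(\tau-\tau')g(\tau)g(\tau')\,d\tau\,d\tau' .$$
If $\hat g$ is the Fourier transform of the restriction of $g$ to $[s,t]$, then
\begin{equation}\label{positive}
0\le\cR_{s,t}(g)=\frac1{2\pi}\int_\R R(\nu)|\hat g(\nu)|^2\,d\nu\le\|G'\|_{L^1}\int_s^tg^2\,d\tau .
\end{equation}
Along a solution, $\frac d{dt}(E+gU)=g\dot U$. With (\ref{duhamel}) and (\ref{Ubound}) this gives
\begin{equation}\label{identity}
E(t)=E(0)+\cJ_{0,t}(\epsilon k(q))+O(|\epsilon|),\qquad |E(t)-E(s)|\le C(1+|t-s|).
\end{equation}
Substituting (\ref{duhamel}) into the equation for $q$, we get a Volterra equation. By Picard iteration it has a unique solution, which is $C^1$ in the initial state. By (\ref{identity}) the solution exists for all $t\ge0$.

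\begin{lemma}\label{Jlemma}
Let the functions $g,\tilde g$ and the constant $c$ be $O(|\epsilon|)$, and let $0\le s\le t$. Then
\begin{enumerate}
\item[(a)] $\cJ_{s,t}(g+c)=\cJ_{s,t}(g)+O(|\epsilon|)$;
\item[(b)] $\cJ_{0,t}(g)=\cJ_{0,s}(g)+\cJ_{s,t}(g)+O(|\epsilon|\sqrt{t-s})$;
\item[(c)] $|\cJ_{s,t}(g)-\cJ_{s,t}(\tilde g)|\le C\int_s^t|g-\tilde g|$;
\item[(d)] if $s$ is an integer and $|\int_j^\tau(g-\tilde g)|\le\delta_j$ for all integers $j$ and all $\tau\in[j,j+1]\cap[s,t]$, then $|\cJ_{s,t}(g)-\cJ_{s,t}(\tilde g)|\le C\sum_{s\le j<t}\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $f$ is bounded and that $\int_s^t\cK(\tau-\tau')\,d\tau'=G(\tau-s)+G(t-\tau)$, with $G\in L^1$. For (b), the cross term is at most $C\epsilon^2\int_s^t(1+\tau-s)^{-1/2}d\tau$, by (\ref{decay}). The difference in (c) and (d) equals $\int_s^t(g-\tilde g)\Psi$, where
$$\Psi(\tau)=\dot f(\tau)-\frac12\int_s^t\cK(\tau-\tau')(g+\tilde g)(\tau')\,d\tau' .$$
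Since $\cK,\cK'\in L^1$, both $\Psi$ and $\Psi'$ are bounded. This gives (c). Integration by parts on each unit interval gives (d).
\end{proof}

\begin{lemma}\label{rate}
Let $f=A\sin\omega t$ with $A\neq0$ and $\omega>m$. The maximum in (\ref{rho}) is attained at some function $g^\mu$. The function $\rho$ is continuous, concave and non-decreasing, and
$$\rho_\infty\min(1,\mu/\mu_*)\le\rho(\mu)\le\rho_\infty,\qquad\rho(\mu)=|A|\omega\mu/\pi+O(\mu^2).$$
If $\mu$ and $c$ are $O(|\epsilon|)$, then every measurable $g$ with $|g|\le\mu/2$, periodic or not, satisfies
\begin{equation}\label{rateineq}
\cJ_{s,t}(c+g)\le\rho(\mu)(t-s)+O\big(|\epsilon|(1+\sqrt{t-s})\big).
\end{equation}
For $g=g^\mu$ this holds with equality.
\end{lemma}

\begin{proof}
The functional in (\ref{rho}) is concave and continuous in $L^2$, and the constraint is convex in $(g,\mu)$. So the maximum is attained, and $\rho$ is concave and non-decreasing. The functional is at most $A\omega\,\mathrm{Re}\,g_1-2R(\omega)|g_1|^2\le\rho_\infty$. It equals $\rho_\infty$ at
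\begin{equation}\label{gstar}
g^*(t)=\frac{A\omega}{2R(\omega)}\cos\omega t ,
\end{equation}
which is admissible for $\mu\ge\mu_*$. The lower bound for $\rho$ follows by concavity. The linear term in (\ref{rho}) has maximum $|A|\omega\mu/\pi$, and the quadratic term is $O(\mu^2)$. This gives the expansion, and continuity at $0$.

By Lemma \ref{Jlemma}(a) we may take $c=0$ in (\ref{rateineq}). The quadratic term in (\ref{rho}) equals $\frac12\langle g\,(\cK*g)\rangle$. So the maximality of $g^\mu$ implies that the periodic function $\Psi_0=\dot f-\cK*g^\mu$ satisfies $g^\mu\Psi_0=\frac\mu2|\Psi_0|$ almost everywhere. Hence $(g-g^\mu)\Psi_0\le0$ whenever $|g|\le\mu/2$. By (\ref{decay}), for $s\le\tau\le t$,
$$\int_s^t\cK(\tau-\tau')g^\mu(\tau')\,d\tau'=(\cK*g^\mu)(\tau)+O\big(\mu(1+\tau-s)^{-1/2}+\mu(1+t-\tau)^{-1/2}\big).$$
This proves the equality for $g^\mu$. It also gives
$$\cJ_{s,t}(g)=\cJ_{s,t}(g^\mu)+\int_s^t(g-g^\mu)\Psi_0\,d\tau-\cR_{s,t}(g-g^\mu)+O(\mu^2\sqrt{t-s}),$$
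where the second and third terms are non-positive.
\end{proof}

\section{Unstable fronts and the steering of the oscillator}\label{fronts}

Let $L_c$, $c\in\cA$, be a finite family of pairwise connected periodic orbits. Only Section \ref{sinaisec} needs more than two. The constants in this section depend on the family.

Through a point of $L_c$ inside $D$ draw a short segment transverse to $L_c$. Let $\Sigma_c$ be the set of unit vectors that are based on this segment and are close to the velocity of $L_c$. Choose coordinates $z=(z^-,z^+)$, $|z^\pm|\le3$, on $\Sigma_c$ in which the local stable and unstable manifolds of $L_c$ are $\{z^+=0\}$ and $\{z^-=0\}$. Let $\Pi_{cc}$ be the billiard map that corresponds to $N$ rounds near $L_c$. For $c\ne c'$, let $\Pi_{cc'}$ correspond to $N$ rounds near $L_c$, a passage along the heteroclinic orbit, and $N$ rounds near $L_{c'}$. By Shilnikov's description of a transverse heteroclinic cycle \cite{Sh} (see also \cite{GT}), the relation $\bar z=\Pi_{cc'}(z)$ can be written in the cross form
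\begin{equation}\label{cross}
\bar z^-=\phi_{cc'}(z^-,\bar z^+),\qquad z^+=\psi_{cc'}(z^-,\bar z^+),\qquad |z^-|\le1,\quad|\bar z^+|\le2 ,
\end{equation}
where $\phi_{cc'},\psi_{cc'}\to0$ in $C^1$ as $N\to\infty$. For each pair we fix $N$ so that these functions and their partial derivatives are at most $1/10$ in absolute value. Let $\cD_{cc'}$ be the compact strip of points $z$ that occur in (\ref{cross}). The trajectories from it are non-singular, and their length $\cT_{cc'}(z)$ is a smooth function. By (\ref{cross}), on $\cD_{cc'}$,
\begin{equation}\label{cone}
|dz^-|\le|dz^+|\quad\Longrightarrow\quad|d\bar z^+|\ge9|dz^+|,\quad|d\bar z^-|\le\tfrac19|d\bar z^+| .
\end{equation}

We first compare these maps with the motion in the steep potential under a small force. The proof adapts the boundary layer coordinates of \cite{TRK,RRT}. The estimate has to be uniform up to infinite energy, and it may involve only the supremum of the variation of the force. We drop the indices $cc'$. The billiard particle that leaves $z$ with speed $s$ has the arrival point, speed and flight time
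$$P(z,s)=(\Pi(z),\,s,\,\cT(z)/s).$$
Derivatives with respect to a parameter $\sigma$ are denoted by $\partial$.

\begin{lemma}\label{reflect}
There is $C$ such that for every $\theta>0$ the following holds for all sufficiently small $\eta>0$. Let $F$ be a $C^1$ function, and let $q(\tau,\sigma)$ solve
$$q''=-\eta\nabla V(q)+F(\tau,q,\sigma),$$
starting at $\tau=0$ with position and direction $z(\sigma)\in\Sigma_c$ and speed $s(\sigma)$, where $Z=(z,s)$ is $C^1$. Suppose that at $\sigma=\sigma_0$ we have $z\in\cD$, $s=1$ and $|F|+|F_\tau|+|F_q|\le\sqrt\eta$.

Then for $\sigma$ near $\sigma_0$ the solution arrives at $\Sigma_{c'}$, and its arrival point, speed and flight time $\bar Z=(\bar z,\bar s,\bar\tau)$ are $C^1$ in $\sigma$. At $\sigma_0$, the path $q(\tau)$ is uniformly $\theta$-close to the billiard path, $|\bar Z-P(Z)|\le\theta$, and
$$|\partial\bar Z-DP(Z)\,\partial Z|\le\theta|\partial Z|+C\Phi,\qquad\sup_{0\le\tau\le\bar\tau}|\partial q|\le C(|\partial Z|+\Phi),$$
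where $\Phi=\sup_{0\le\tau\le\bar\tau}|F_\sigma(\tau,q(\tau),\sigma_0)|$.
\end{lemma}

\begin{proof}
Near a reflection point take coordinates $(x,y)$ with $y=Q(q)$. Put
$$p_x=q'\cdot\frac{\partial q}{\partial x},\qquad n=y',\qquad e=\tfrac12|q'|^2+\eta W(y),\qquad X=(x,p_x,e,\tau).$$
The vector $\partial q/\partial x$ is orthogonal to $\nabla Q$. Therefore $W$ does not enter the equations for $X$, and
\begin{equation}\label{layer}
X'=\mathsf A+\mathsf BF,\qquad n'=-\eta\beta W'(y)+\mathsf A_1+\mathsf B_1F,\qquad n^2=\beta\big(2e-\alpha p_x^2-2\eta W(y)\big).
\end{equation}
Here $\alpha=|\partial q/\partial x|^{-2}$ and $\beta=|\nabla Q|^2$, and $\mathsf A,\mathsf B,\mathsf A_1,\mathsf B_1$ are smooth functions of $(x,y,p_x,n)$ that do not depend on $\eta$. The billiard trajectories from $\cD$ are not tangent to the boundary. So there is $w_0>0$ such that $2e-\alpha p_x^2\ge8w_0$ at all their reflections. Fix a small $y_1>0$ and divide the layer $y\le y_1$ into two parts.

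\emph{The part $\eta W(y)\le w_0$.} Here the last equation in (\ref{layer}) expresses $n$ through $(X,y)$, up to sign. The resulting function is bounded away from zero and has a bounded derivative in $X$, uniformly in $\eta$. We take $y$ as the independent variable: $dX/dy=(\mathsf A+\mathsf BF)/n$. The variational equation involves no derivative in $y$, so its coefficients are bounded. Hence a passage through this part changes $X$ by $O(y_1)$, and changes $\partial X$ by $O(y_1)(|\partial X|+\Phi)$. The same holds for the billiard on $0\le y\le y_1$, and its reflection does not change $X$.

\emph{The part $w:=\eta W(y)\ge w_0$.} Here $y=Y_\eta(w):=Y(w/\eta)$. By (\ref{wall}), $Y_\eta\to0$ in $C^2$ on compact subsets of $(0,\infty)$. Introduce a new time $\lambda$ by $d\tau=-Y_\eta'(w)\,d\lambda$. Since $\eta W'(y)=1/Y_\eta'(w)$,
$$\frac{dw}{d\lambda}=-n,\qquad\frac{dn}{d\lambda}=\beta-Y_\eta'(w)(\mathsf A_1+\mathsf B_1F),\qquad\frac{dX}{d\lambda}=-Y_\eta'(w)(\mathsf A+\mathsf BF).$$
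As $\eta\to0$, the right-hand side converges to $(-n,\beta(x,0),0)$ in $C^1$ with respect to $(w,n,X)$. An orbit of the limit system that enters $w\ge w_0$ with $n<0$ is a parabola. It returns transversely to $w=w_0$ at $\lambda=2|n|/\beta$, with the same $X$. Hence for small $\eta$ the solution returns, with $X$ changed by $o(1)$ and $\partial X$ changed by $o(1)(|\partial X|+\Phi)$. During the passage all variations are $O(|\partial X|+\Phi)$.

Outside the layers, for fixed $y_1$, we have $\eta V\to0$ in $C^2$. So the flights between the curves $y=y_1$ converge in $C^1$ to the billiard flights, and $F_\sigma$ contributes $O(\Phi)$ to their variations. On these curves the relation between $X$ and $(q,q')$ also converges in $C^1$. There are finitely many reflections, and the constants do not depend on $y_1$. Choosing first $y_1$ and then $\eta$ small gives the estimates for $\bar Z$ and for the path.

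Finally, the variation of $q$ at fixed $\tau$ differs from its variation at fixed $y$ or $\lambda$ by $q'\,\partial\tau$. Since $q'$ is bounded, the estimate for $\partial q$ follows.
\end{proof}

We return to system (\ref{system}). Fix a large $h$ and a symbol $a\in\cA$. For $\sigma\in[-1,1]$, let $q(t,\sigma)$ be the solution that starts from $z=(0,\sigma)\in\Sigma_a$ with $E(0)=h$. All our solutions will be found in this one family. We now isolate the property of its subfamilies that can be propagated in time. The constants $B_1,B_2$ are chosen in Lemma \ref{step}.

A \emph{front} consists of a closed interval $I\subset[-1,1]$, a symbol $c\in\cA$ and a $C^1$ function $t:I\to[0,\infty)$, subject to the following conditions. At the time $t(\sigma)$ the solution $q(\cdot,\sigma)$ crosses $\Sigma_c$, at a point $z(\sigma)$ with $|z^-|\le1$ and with speed $p(\sigma)$. The map $z^+:I\to[-1,1]$ is a diffeomorphism. With $d=|\partial z^+|$,
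\begin{equation}\label{front}
|\partial z^-|\le d,\qquad|\partial p|\le pd,\qquad p\,|\partial t|\le B_1d,\qquad p\int_0^{t(\sigma)}|\partial q(t',\sigma)|\,dt'\le B_2d .
\end{equation}
The last inequality controls the whole memory of the field. The solutions with $\sigma\in I$ are the \emph{members} of the front. For large $h$, the whole family is a front, with $t\equiv0$.

\begin{lemma}\label{step}
For suitable $B_1,B_2$ and $p_*$ the following holds. For every front $(I,c,t)$ with $\min p\ge p_*$ and every $\bar c\in\cA$ there is a front $(\bar I,\bar c,\bar t)$ with $\bar I\subset I$. Its members satisfy $z\in\cD_{c\bar c}$ and, uniformly as $p\to\infty$,
$$\bar z=\Pi_{c\bar c}(z)+o(1),\qquad p\,(\bar t-t)=\cT_{c\bar c}(z)+o(1).$$
Their paths $q(t+\tau/p)$, $0\le\tau\le p(\bar t-t)$, are $o(1)$-close to the billiard paths from $z$.
\end{lemma}

\begin{proof}
The curve $z(I)$ is a graph $z^-=\chi(z^+)$ with $|\chi'|\le1$. For each $\bar z^+\in[-2,2]$, the equation $z^+=\psi_{c\bar c}(\chi(z^+),\bar z^+)$ has a unique solution, by the contraction principle. So there is an interval $I'\subset I$ with $z(I')\subset\cD_{c\bar c}$ on which the second coordinate of $\Pi_{c\bar c}(z)$ runs through $[-2,2]$.

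Fix $\sigma_0\in I'$ and write $p=p(\sigma_0)$. In the time $\tau=p\,(t'-t(\sigma))$ the solutions satisfy the equation of Lemma \ref{reflect}, with
$$\eta=p^{-2},\qquad s=p(\sigma)/p,\qquad F=-\eta\epsilon\,U\big(t(\sigma)+\tau/p,\sigma\big)\nabla k(q).$$
By (\ref{Ubound}), $|F|+|F_\tau|+|F_q|\le C\eta$, so that lemma applies. It gives the arrival time $\bar t=t+\bar\tau/p$ and the assertions about closeness to the billiard.

It remains to estimate the variations at $\sigma_0$. Let $M$ be the maximum of $|\partial q(t',\sigma_0)|$ over $t\le t'\le\bar t$. By (\ref{duhamel}), $|\partial U(t')|\le C\int_0^{t'}|\partial q|$. Hence (\ref{front}) gives
$$\Phi\le Cp^{-3}\big((B_1+B_2)d+M\big).$$
The variations of $q$ at fixed $t'$ and at fixed $\tau$ differ by $p\,q'\,\partial t$. Also $|\partial Z|\le3d$. So Lemma \ref{reflect} gives $M\le C(d+\Phi)+CB_1d$. For large $p$ these two inequalities imply
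$$M\le C_1(1+B_1)d,\qquad\Phi=o(1)\,d .$$
Here and below, $C_1,C_2,C_3$ do not depend on $B_1,B_2$. Now Lemma \ref{reflect} and (\ref{cone}) give
$$\bar d:=|\partial\bar z^+|\ge8d,\qquad|\partial\bar z^-|\le\bar d,\qquad p/2\le\bar p\le2p,\qquad|\partial\bar p|\le2pd\le\bar p\bar d ,$$
and also
$$p\,|\partial\bar t|\le(B_1+C_2)d,\qquad p\int_0^{\bar t}|\partial q|\le\big(B_2+C_3(1+B_1)\big)d .$$
Take any $B_1\ge C_2$ and $B_2\ge C_3(1+B_1)$, and then take $p_*$ large. Since $\bar p\le2p$ and $\bar d\ge8d$, all four inequalities (\ref{front}) hold at the new crossing.

On $I'$ we have $|\bar z^-|\le1$. The function $\bar z^+$ has non-zero derivative and takes values both above $1$ and below $-1$. We let $\bar I$ be the preimage of $[-1,1]$.
\end{proof}

The members of a front are hard to tell apart. Indeed $\int_Id\,d\sigma=2$, so integration of (\ref{front}) shows that $p$ varies over $I$ by a bounded factor, and that for any two members $q,\tilde q$,
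\begin{equation}\label{spread}
\max_It-\min_It\le\frac C{\min p},\qquad\int_0^{\max t}|k(q)-k(\tilde q)|\,dt'\le\frac C{\min p}.
\end{equation}
Let $C_*=1+\max\cT_{cc'}$. We say that a front is \emph{at time $T$ with energy $h_T$} if
$$h_T=\min_IE(T)\quad\text{and}\quad T\le\max_It\le T+C_*h_T^{-1/2}.$$
The initial front is at time $0$ with energy $h$. If $h_T$ is large, then (\ref{spread}), (\ref{identity}) and Lemma \ref{Jlemma}(c) show that every member satisfies
\begin{equation}\label{sameenergy}
|E(t')-h_T|\le C\qquad\text{for }|t'-T|\le2 .
\end{equation}

We can now steer. The switching rule below is the one used in first order sigma-delta quantisation; see \cite{DD}.

\begin{proposition}\label{steer}
Let $a,b\in\cA$ and $v_a>v_b$. There are $h_*$, $C$ and a non-increasing function $\gamma(h)$, tending to $0$ as $h\to\infty$, with the following property. Consider a front at time $T$ with energy $h_T\ge h_*$. Let $\delta\ge0$, and let $\kappa:[T,T+1]\to[v_b+\delta,v_a-\delta]$ be measurable. Then the front contains a front at time $T+1$ whose members all satisfy
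$$\Big|\int_T^t\big(k(q)-\kappa\big)\,dt'\Big|\le Ch_T^{-1/2}+2\max(\gamma(h_T)-\delta,0),\qquad T\le t\le T+1 .$$
\end{proposition}

\begin{proof}
Write $\ell=h_T^{-1/2}$. Extend $\kappa$ by the value $(v_a+v_b)/2$, and put $S(t)=\int_T^t(k(q)-\kappa)$. Starting from the given front, we construct fronts $(I_n,c_n,t_n)$ by Lemma \ref{step}. We choose $c_{n+1}=b$ if $S(t_n)>0$ at the midpoint of $I_n$, and $c_{n+1}=a$ otherwise. By (\ref{sameenergy}), all crossing speeds are $\sqrt{2h_T}+o(1)$, so each step takes a time comparable to $\ell$. We stop at the first front with $\max t_n\ge T+1$. By the choice of $C_*$, it is at time $T+1$. Fix a member of this last front.

Suppose that $c_i=\dots=c_n=c$. Since $\phi_{cc}(0,0)=\psi_{cc}(0,0)=0$, formula (\ref{cross}) and Lemma \ref{step} give
$$|z^-_{j+1}|+|z^+_j|\le\tfrac15\big(|z_j^-|+|z_{j+1}^+|\big)+o(1),\qquad i\le j<n,$$
where $o(1)$ refers to $h_T\to\infty$. Summing, we get $\sum_{j=i}^n|z_j|\le C+o(1)(n-i)$. The integral of $k-v_c$ along the billiard path from $z$ to $\Pi_{cc}(z)$ is smooth in $z$ and vanishes at $z=0$. So the integral of $k(q)-v_c$ over $[t_j,t_{j+1}]$ is at most $C\ell(|z_j|+o(1))$ in absolute value. Therefore, with a suitable $\gamma(h)\to0$,
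\begin{equation}\label{run}
\Big|\int_{t_i}^{t_n}\big(k(q)-v_c\big)\,dt\Big|\le C\ell+\gamma(h_T)(t_n-t_i).
\end{equation}

By (\ref{spread}), there is $C_0$ such that $|S(t_0)|\le C_0\ell$ and $S(t_n)$ varies over $I_n$ by at most $C_0\ell$. Hence $c_{j+1}=b$ whenever our member has $S(t_j)>C_0\ell$. Suppose that $S(t_n)>C_0\ell$, and let $i<n$ be the last index with $S(t_i)\le C_0\ell$. Then $c_j=b$ for $i+2\le j\le n$. The first two steps after $t_i$ change $S$ by $O(\ell)$. For the others we use (\ref{run}) and $\kappa\ge v_b+\delta$, and obtain
$$S(t_n)\le C\ell+2\max(\gamma(h_T)-\delta,0).$$
The lower bound is proved in the same way. Every $t\in[T,T+1]$ is within $O(\ell)$ of some $t_n$, and $S$ is Lipschitz. This completes the proof.
\end{proof}

\section{The energy drift}\label{drift}

Start from a front at an integer time $T$, and let $\kappa$ take values in $[v_b,v_a]$. Apply Proposition \ref{steer} on the successive intervals $[j,j+1]$, $j\ge T$. This is possible as long as the energies $h_j$ of the fronts are at least $h_*$. Let $\beta(h_j)$ be the bound given by the proposition for $\delta=0$. The function $\beta$ is non-increasing and tends to zero. By (\ref{identity}) and Lemma \ref{Jlemma}(b),(d), the members of the last front constructed satisfy, up to its time,
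\begin{equation}\label{block}
\big|E(t)-E(T)-\cJ_{T,t}(\epsilon\kappa)\big|\le C|\epsilon|\Big(1+\sqrt{t-T}+\sum_{T\le j<t}\beta(h_j)\Big).
\end{equation}
The constant $C$ here comes from Section \ref{balance} and does not depend on the family $\cA$.

\begin{lemma}\label{grow}
Suppose that, for some $c_0,C_0>0$ and all $t\ge T$,
$$\cJ_{T,t}(\epsilon\kappa)\ge|\epsilon|\big(c_0(t-T)-C_0(1+\sqrt{t-T})\big).$$
If $h_T$ is larger than a constant that depends on $c_0,C_0$ but not on $\epsilon$, then the construction continues for all time, and $h_j\ge h_T/2$ for all $j$. It produces a solution with $E(t)=\cJ_{T,t}(\epsilon\kappa)+o(t)$, and $\liminf h_j/j>0$.
\end{lemma}

\begin{proof}
Take $h_T\ge2h_*$ so large that $C\beta(h_T/2)\le c_0/4$, with $C$ from (\ref{block}). If $h_i\ge h_T/2$ for $T\le i<j$, then (\ref{block}) gives
$$h_j\ge h_T+|\epsilon|c_0(j-T)/2-C',$$
where $C'$ does not depend on $h_T$, $j$ or $\epsilon$. For $h_T\ge2C'$ the induction continues. The intervals of the fronts are compact and nested, so they have a common point. For the corresponding solution (\ref{block}) holds for all $t\ge T$, and $\beta(h_j)\to0$.
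\end{proof}

Put $\bar v=(v_a+v_b)/2$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\mu=|\epsilon|(v_a-v_b)$ and $\kappa=\bar v+g^\mu/\epsilon$. Then $\kappa$ takes values in $[v_b,v_a]$. By Lemma \ref{rate},
$$\cJ_{0,t}(\epsilon\kappa)=\rho_\epsilon t+O\big(|\epsilon|(1+\sqrt t)\big),$$
and $\rho_\epsilon\ge c_0|\epsilon|$ with $c_0>0$ independent of $\epsilon$. Apply Lemma \ref{grow} to the initial front.

(ii) This follows from (\ref{identity}) and (\ref{rateineq}), with $\mu=|\epsilon|\osc k$.

(iii) The first assertion is in Lemma \ref{rate}. Now fix $\epsilon$ with $\mu>\mu_*$, and use the maximiser $g^*$ of (\ref{gstar}). Then $\kappa$ stays at a distance $\delta>0$ from $v_a$ and $v_b$, and $\gamma(h_j)\le\delta$ for large $j$. As $h_j$ grows linearly, Proposition \ref{steer} shows that $\zeta=\epsilon(k(q)-\kappa)$ satisfies
$$\Big|\int_j^t\zeta\Big|\le\delta_j:=C(1+j)^{-1/2},\qquad j\le t\le j+1 .$$
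It suffices to estimate $E(T)$ for integers $T\ge2$. By (\ref{identity}) and Lemma \ref{Jlemma}(a),
$$E(T)=\cJ_{0,T}(g^*)+\int_0^T\zeta\Psi\,dt-\cR_{0,T}(\zeta)+O(1),\qquad\Psi(t)=\dot f(t)-\int_0^T\cK(t-s)g^*(s)\,ds .$$
We estimate the three terms in turn.

The Fourier transform of the restriction of $g^*$ to $[0,T]$ is $O(\min(T,||\nu|-\omega|^{-1}))$. Also $|R(\nu)-R(\omega)|\le C\min(1,||\nu|-\omega|)$. So (\ref{positive}) gives
$$\cR_{0,T}(g^*)=R(\omega)\int_0^T(g^*)^2\,dt+O(\log T)=\rho_\infty T+O(\log T).$$
Since $\int_0^Tg^*\dot f=2\rho_\infty T+O(1)$, the first term is $\rho_\infty T+O(\log T)$.

Next, $\cK*g^*=2R(\omega)g^*=\dot f$. So $\Psi(t)$ is the integral of $\cK(t-s)g^*(s)$ over $s\notin[0,T]$, and by (\ref{decay}),
$$|\Psi(t)|+|\Psi'(t)|\le C(1+t)^{-1/2}+C(1+T-t)^{-1/2}.$$
Integrating by parts on unit intervals, we bound the second term by
$$C\sum_{j<T}\delta_j\big((1+j)^{-1/2}+(T-j)^{-1/2}\big)=O(\log T).$$

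Finally, write $\zeta=\zeta_0+\dot\zeta_1$, where $\zeta_0$ is the mean of $\zeta$ on each unit interval and $\zeta_1$ vanishes at the integers. On $[j,j+1]$ we have $|\zeta_0|\le\delta_j$ and $|\zeta_1|\le2\delta_j$. The function $(1+\nu^2)R(\nu)$ is bounded, by (\ref{resist}). So (\ref{positive}) gives $\cR_{0,T}(\zeta)\le C\int_0^T(\zeta_0^2+\zeta_1^2)=O(\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{track}]
Fix $\epsilon$. Let $\mu=|\epsilon|(v_a-v_b)$ and $\kappa_\pm=\bar v\pm g^\mu/\epsilon$. By (\ref{positive}), $\cJ_{s,t}(-g)\le-\cJ_{s,t}(g)$. So Lemma \ref{rate} and (\ref{block}) show that we can choose a large integer $L$, and then a large $h_0$, with the following property. On any interval $[jL,(j+1)L]$ on which the energies of the fronts are at least $h_0/2$, the control $\kappa_+$ raises $E$ by at least $\rho'L$, and the control $\kappa_-$ lowers it by at least $\rho'L$.

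Start with $h=\cE(0)$. On $[jL,(j+1)L]$ use $\kappa_+$ if $h_{jL}\le\cE(jL)$, and $\kappa_-$ otherwise. For a member of any later front put $\Delta_j=E(jL)-\cE(jL)$. By (\ref{sameenergy}), there is $C_0$ such that $\Delta_{j+1}\le\Delta_j$ if $\Delta_j>C_0$, and $\Delta_{j+1}\ge\Delta_j$ if $\Delta_j<-C_0$. In all cases $|\Delta_{j+1}-\Delta_j|\le CL$. Hence $|E-\cE|\le C'$, where $C'$ does not depend on $h_0$ or $\cE$. For $h_0\ge2C'$ the energies stay above $h_0/2$, and we obtain a solution with $|E-\cE|\le C'$ for all $t\ge0$.

The wave is periodic, so we may equally start at the time $-2\pi n/\omega$. This gives solutions $q_n$ with the same bound. On each compact time interval they stay in a compact subset of $D$ and are bounded in $C^2$. A subsequence therefore converges in $C^1$ on compact intervals. By (\ref{decay}) and the decay of $u_\xi$, we can pass to the limit in (\ref{duhamel}). The limit solves (\ref{system}) on $\R$, with $u=u_0-\epsilon\int_0^\infty u_\xi(\cdot,s)k(q(t-s))\,ds$.
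\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By (\ref{identity}) and (\ref{positive}), every solution satisfies
$$E(t)\le E(0)+C+C\Big(t\int_0^t\dot f^2\Big)^{1/2}.$$
So the condition is necessary. Conversely, suppose that it holds. Take $\kappa=\bar v+\vartheta\,\mathrm{sign}(\epsilon)\dot f$, where $\vartheta>0$ is so small that $\kappa$ takes values in $[v_b,v_a]$ and $|\epsilon|\vartheta\|G'\|_{L^1}\le1/2$. By Lemma \ref{Jlemma}(a) and the bound $|\cR_{0,t}(g)|\le\|G'\|_{L^1}\int_0^tg^2$,
$$\cJ_{0,t}(\epsilon\kappa)\ge\tfrac12|\epsilon|\vartheta\int_0^t\dot f^2-C|\epsilon| .$$
Lemma \ref{grow} gives the required solution.
\end{proof}

\section{Sinai billiards and the maximal rate}\label{sinaisec}

In this section $D$ is a Sinai table with finite horizon and $\epsilon$ is fixed. We need two auxiliary facts. Periodic orbits realise the extreme averages $v_\pm$ approximately, and fast solutions do not exceed them.

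We recall standard properties of the billiard from \cite[Chapters 4 and 7]{CM}; see also the summary in \cite[\S2]{DK}. The flow is continuous, including at tangencies, and the lengths of free flights are bounded above and below. Let $\cF$ be the collision map and $\varphi$ the angle of reflection. \emph{Unstable curves} are curves in the collision space that are tangent to the standard unstable cones and obey the standard curvature bound. \emph{Stable curves} are their images under time reversal. We write $|\Gamma|$ for the length of a curve.
\begin{enumerate}
\item[(B1)] If $\cF^n$ is smooth on an unstable curve $\Gamma$, then $\cF^n\Gamma$ is an unstable curve and $|\cF^n\Gamma|\ge c\Lambda^n|\Gamma|$, where $c>0$, $\Lambda>1$. Also $|\cF\Gamma|\le C|\Gamma|^{1/2}$. The singularity curves of $\cF$ are uniformly transverse to unstable curves and extend monotonically to $|\varphi|=\pi/2$. Consequently, if $\Gamma$ misses them, a point of $\Gamma$ at distance at least $\ell$ from both ends is at distance at least $c\ell$ from the singularities.
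\item[(B2)] There is $K_0$ such that, for each $n$, the singularities of $\cF^n$ cut every sufficiently short unstable curve into at most $K_0n+1$ pieces. This is Bunimovich's complexity bound; see \cite[\S2.2]{DK}.
\item[(B3)] For each $\ell>0$ there is $n$ with the following property. If an unstable curve $\Gamma$ and a stable curve $\Gamma^s$ have length at least $\ell$, then there is $x\in\Gamma$ such that $\cF^n$ is smooth near $x$ and $\cF^nx\in\Gamma^s$.
\end{enumerate}
Property (B3) is the usual consequence of mixing. Each of the two curves properly crosses one of finitely many Cantor rectangles \cite[Lemma 7.87]{CM}. By mixing and \cite[Lemma 7.90]{CM}, a component of $\cF^{-n}\Gamma^s$ fully crosses the rectangle that $\Gamma$ crosses. See \cite[\S5]{BD} for this argument.

\begin{lemma}\label{periodic}
Any two non-singular periodic orbits are connected. The averages of $k$ over these orbits have supremum $v_+$ and infimum $v_-$.
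\end{lemma}

\begin{proof}
Choose $n_1$ with $c\Lambda^{n_1}\ge2(K_0n_1+1)$, and let $\ell_0$ be the length below which (B2) holds for $n_1$. If $|\Gamma|<\ell_0$, then some piece of $\cF^{n_1}\Gamma$ is at least twice as long as $\Gamma$. Thus we have the following \emph{growth property}: every unstable curve $\Gamma$ has a subcurve that reaches the length $\ell_0$, without meeting a singularity, in at most $C(1+|\log|\Gamma||)$ iterations. Apply this to the unstable manifold of one periodic orbit and, in reversed time, to the stable manifold of another. Then (B3) gives a non-singular heteroclinic orbit. It is transverse because the cones are.

We prove the assertion about $v_+$; for $v_-$ replace $k$ by $-k$. Clearly no periodic average exceeds $v_+$. Call a curve \emph{long} if its length is at least $\ell_0/3$. For a collision point $x$, let $\cL(x,t)$ be the integral of $v_+-k$ over the first $t$ units of time of its trajectory. We call it the \emph{loss}. Fix $\delta\in(0,1/2)$.

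\smallskip
\emph{Claim. For all large $t$, every long unstable curve $\Gamma$ and every $x\in\Gamma$, there are a subcurve $\Gamma'\subset\Gamma$ and $n$ with the following properties. The map $\cF^n$ is smooth on $\Gamma'$, and $|\cF^n\Gamma'|\ge\ell_0$. For each $y\in\Gamma'$, the time $t_y$ of the $n$-th collision satisfies $|t_y-t|\le\delta t$ and $|\cL(y,t_y)-\cL(x,t)|\le\delta t$.}
\smallskip

By the finite horizon condition and compactness, there are $\tau_0$ and $\varphi_0<\pi/2$ such that every trajectory has a collision with $|\varphi|\le\varphi_0$ in every time interval of length $\tau_0$. Let $L$ be large. On the trajectory of $x_0=x$ choose such collisions $x_1,\dots,x_N$, separated by times between $L$ and $L+\tau_0$, where $x_N$ is the first one after the time $t$. Then $N\le t/L+1$.

The flow is uniformly continuous. So there is $\eta=\eta(L)\in(0,\ell_0/6)$, independent of $x$, such that the flow defines a \emph{continuous} map $P_i$ from the $\eta$-neighbourhood of $x_i$ to a neighbourhood of $x_{i+1}$. We take $\eta$ so small that the flight time and the loss along $P_i$ differ from those of $x_i$ by at most $1$. Piecewise, $P_i$ is an iterate of $\cF$ of order comparable to $L$. By (B1) and (B2), for large $L$ and small $\eta$ it does not decrease the length of unstable curves, and it cuts an unstable curve of length at most $\eta$ into at most $CL$ smooth pieces.

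Let $\Gamma_0\subset\Gamma$ have length $\eta$ and an endpoint at $x_0$. Inductively, $P_i\Gamma_i$ is a continuous curve that starts at $x_{i+1}$, consists of unstable pieces, and has length at least $\eta$. Let $\Gamma_{i+1}$ be its initial part of length $\eta$. Being connected, it lies in the $\eta$-neighbourhood of $x_{i+1}$, so the induction continues. The curve $\Gamma_N$ has at most $(CL)^N$ pieces, and one of them has length at least $\eta(CL)^{-N}$. By the growth property, a part of this piece reaches the length $\ell_0$ after at most $C(N\log L+|\log\eta|)$ more collisions. Let $\Gamma'$ be the preimage of that part. The errors in time and in loss are at most $Ct(\log L)/L+C(L)$. Choosing first $L$ and then $t$ large proves the claim.

\smallskip
By subadditivity, for every $t$ some trajectory of length $t$ has non-positive loss. So some collision point $x$ has $\cL(x,t)\le C$. Apply the claim to a long unstable curve through $x$, and reverse the velocities on $\cF^n\Gamma'$. Since $k$ depends only on the position, we obtain a long stable curve on which $\cL(\cdot,t)\le C\delta t$. Here $t$ is large and fixed, and $C$ does not depend on $\delta$ or $t$.

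By (B3), every long unstable curve $\Gamma$ now contains a point with $\cL(\cdot,t)\le C\delta t$. Apply the claim to this point, and keep the closed middle third of $\cF^n\Gamma'$. It is again long. The orbits that lead to it have duration at least $t/2$ and loss at most $C\delta t$. Since $n\le Ct$, property (B1) shows that they stay at a distance from the singularities that is bounded below independently of $\Gamma$.

Repeat this construction indefinitely. The nested subcurves give a forward orbit that stays away from the singularities and has mean loss at most $C\delta$ per unit time. Its limit set is a compact hyperbolic set, near which $\cF$ is a diffeomorphism. This set carries an ergodic measure with mean loss at most $C\delta$. By Anosov's closing lemma \cite[Theorem 6.4.15]{KH}, some non-singular periodic orbit has mean loss at most $(C+1)\delta$. As $\delta$ is arbitrary, the lemma follows.
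\end{proof}

The next lemma is a version, with forcing, of the $C^0$ convergence theorem of \cite{TRK}.

\begin{lemma}\label{limit}
Let $q_i''=-\eta_i\nabla V(q_i)+F_i(\tau)$ on a fixed compact interval. Suppose that $\eta_i\to+0$, and that $F_i\to0$ and $\frac12|q_i'|^2+\eta_iV(q_i)\to\frac12$ uniformly. Then a subsequence of $q_i$ converges uniformly to a billiard trajectory with unit speed.
\end{lemma}

\begin{proof}
The velocities are bounded, so a subsequence converges uniformly to a path $q$. While $q$ is inside $D$, the convergence is in $C^1$ and $q$ is a straight motion with unit speed.

Suppose that $q(\tau_1)\in\partial D$. The scatterers have positive curvature, so for large $C$ the function $\tilde Q=Q+CQ^2$ has positive definite Hessian near the boundary. By (\ref{wall}), $|W'|\ge W$ near the boundary. Hence, for $\tau$ near $\tau_1$ and large $i$,
$$\frac{d^2}{d\tau^2}\tilde Q(q_i)\ge c\big(|q_i'|^2+\eta_i|W'|\big)-o(1)\ge c/4,\qquad c>0 .$$
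So the non-negative function $\tilde Q(q(\tau))$ is strictly convex near $\tau_1$, and $\tau_1$ is an isolated zero. The tangential momenta $q_i'\cdot\nabla^\perp Q(q_i)$ have uniformly bounded derivatives, because $\nabla V\cdot\nabla^\perp Q=0$. Therefore the tangential velocity of $q$ is continuous at $\tau_1$. The speed is $1$ on both sides and $q$ stays in $\overline D$, so the reflection is elastic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sinai}]
We begin with the upper bound. Fix a solution and $\delta\in(0,1)$. Choose $\cT_0$ such that the average of $k$ over every billiard trajectory of length $\cT_0$ lies in $[v_--\delta,v_++\delta]$. By Lemma \ref{limit}, (\ref{Ubound}) and (\ref{identity}), the following holds for all large $h_1$. Whenever $E(t')\ge h_1$, the average of $k(q)$ over $[t',t'+\cT_0/\sqrt{2E(t')}]$ lies in $[v_--2\delta,v_++2\delta]$.

Consider a time $t$ with $E(t)\ge h_1+C$. Let $s$ be the least non-negative integer such that $E\ge h_1$ on $[s,t]$. Then $E(s)\le\max(E(0),h_1+C)$. Cover $[s,t]$ by consecutive intervals of the above kind, and let $\kappa$ equal the average of $k(q)$ on each of them. The integral of $k(q)-\kappa$ over any subinterval of $[s,t]$ is $O(\cT_0h_1^{-1/2})$. By (\ref{identity}), Lemma \ref{Jlemma}(b),(d) and (\ref{rateineq}),
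$$E(t)\le E(s)+\Big(\rho\big(|\epsilon|(v_+-v_-+4\delta)\big)+C\cT_0h_1^{-1/2}\Big)t+C(1+\sqrt t).$$
Divide by $t$, and let $t\to\infty$, then $h_1\to\infty$, then $\delta\to0$. This proves the upper bound. If $v_+=v_-$, it shows that $E(t)/t\to0$ for every solution, and we are done.

Let $v_+>v_-$. By Lemma \ref{periodic}, there are pairwise connected periodic orbits $L_{a_i},L_{b_i}$, $i\ge1$, such that the differences $v_{a_i}-v_{b_i}$ are positive, non-decreasing and tend to $v_+-v_-$. Put $\rho_i=\rho(|\epsilon|(v_{a_i}-v_{b_i}))$. We construct the solution in stages. At stage $i$ we use the family $\cA_i=\{a_1,b_1,\dots,a_i,b_i\}$. When the family is enlarged, we keep the old sections and maps and only increase $B_1$, $B_2$ and $C_*$. So a front at time $T$ remains a front at time $T$.

Stage $i$ starts at an integer time $T_i$, with $T_1=0$. It uses the control from the proof of Theorem \ref{main}(i) for the pair $a_i,b_i$. By Lemmas \ref{rate} and \ref{grow} and by (\ref{block}), there is $h^{(i)}$ with the following property. If the energy of the front at $T_i$ is at least $h^{(i)}$, then the stage can be continued for as long as we wish, and during it
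$$E(t)-E(T_i)\ge\Big(\rho_i-\frac{\rho_1}{2i}\Big)(t-T_i)-C\big(1+\sqrt{t-T_i}\big),$$
with $C$ independent of $i$. Start with $h\ge h^{(1)}$. End stage $i$ at an integer time $T_{i+1}\ge T_i+i$ at which the energy of the front is at least $h^{(i+1)}$. The nested fronts have a common member.

The lengths of the stages tend to infinity, so the error terms up to the time $t$ add up to $o(t)$. Hence this member satisfies
$$\liminf_{t\to+\infty}\frac{E(t)}t\ge\lim_{i\to\infty}\rho_i=\rho\big(|\epsilon|(v_+-v_-)\big).$$
Together with the upper bound, this completes the proof.
\end{proof}

\end{document}
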